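\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\cp{{\mathbb C\mathbb P}}
\def\cpb{\overline{\mathbb C\mathbb P}_2}
\def\sxs{[S^1\times S^3]}
\def\Vol{\mathrm{Vol}}
\def\Rm{\mathrm{Rm}}
\def\eps{\varepsilon}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\medskip}
\newenvironment{xpl}{\medskip\noindent{\bf Example}\ }{\hfill$\diamondsuit$\medskip}

\begin{document}
\sloppy
\title{Ricci Bounds, Connected Sums, and Minimal Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the infimum of the volumes of the metrics with $-3g\leq r\leq 3g$, and of those with $r\geq -3g$, on many connected sums and blow-ups of complex surfaces. Under the two-sided Ricci bound, each neck contributes exactly $8\pi^2/9$, and is realized by the product of a $2$-sphere with a hyperbolic thrice-punctured sphere. Under the lower bound alone, necks and blow-ups contribute nothing. We also compute the first invariant for every connected sum of complex projective planes, of either orientation, which violates the Hitchin-Thorpe inequality.
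\end{abstract}

\section{Introduction}

One way to look for a best metric on a smooth compact manifold, proposed by Gromov \cite{gromov}, is to impose a point-wise curvature bound and then make the volume as small as possible. If $M$ has dimension $4$ and the bound is imposed on the Ricci tensor $r$, this leads to the diffeomorphism invariants
\begin{eqnarray*}
\Vol_{|r|}(M)&=&\inf\{\Vol(M,g)~|~-3g\leq r_g\leq 3g\},\\
\Vol_{r}(M)&=&\inf\{\Vol(M,g)~|~r_g\geq -3g\}.
\end{eqnarray*}
They dominate the integral invariants
$${\mathcal I}_r(M)=\inf_g\int_M|r|^2d\mu,\qquad {\mathcal I}_s(M)=\inf_g\int_Ms^2d\mu ,$$
where $s$ is the scalar curvature, in the sense that
\begin{equation}\label{basic}
\Vol_{|r|}(M)\geq \frac{{\mathcal I}_r(M)}{36},\qquad \Vol_r(M)\geq\frac{{\mathcal I}_s(M)}{144}.
\end{equation}

LeBrun \cite{lky,lric} used Seiberg-Witten theory to compute ${\mathcal I}_s$ and ${\mathcal I}_r$ for surfaces of general type. By means of the Bauer-Furuta invariant \cite{baufu,bauer}, Ishida and LeBrun \cite{il} then did so for connected sums of up to four surfaces. Their minimizing sequences concentrate Ricci curvature in tiny necks and exceptional spheres, and so satisfy no point-wise Ricci bound. As far as we know, the non-zero values of $\Vol_{|r|}$ and $\Vol_r$ found previously all come from Einstein metrics or Einstein orbifolds.

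We will show that both inequalities (\ref{basic}) are nonetheless equalities for a large class of connected sums. Call a minimal complex surface {\em stretchable} if either it is deformation equivalent to an elliptic surface with positive Euler characteristic, or its underlying oriented $4$-manifold carries K\"ahler-Einstein metrics with $r=-3g$ and arbitrarily large diameter. All smooth complete intersections of general type are stretchable, as are all double planes with smooth branch curve of degree $\geq 8$; see \S\ref{surf}.

\begin{main}\label{A}
Let $X_1,\ldots,X_m$, $1\leq m\leq 4$, be stretchable minimal complex surfaces with
\begin{eqnarray}
b_1(X_j)&=&0,\label{one}\\
b_+(X_j)&\equiv&3\bmod 4,\\
{\textstyle\sum_j}\,b_+(X_j)&\equiv&4\bmod 8\quad\mbox{if }m=4.\label{three}
\end{eqnarray}
Let $M=[\#_{j=1}^mX_j]\#k\cpb\#\ell\sxs$, where $k,\ell\geq0$ and $k\neq1$. Then
$$\Vol_{|r|}(M)=\frac{2\pi^2}{9}\Big[k+4(\ell+m-1)+\sum_{j=1}^mc_1^2(X_j)\Big].$$
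\end{main}

The proof finds a geometry for the necks and blow-ups. Outside a set of arbitrarily small volume, our metrics are either K\"ahler-Einstein or locally isometric to the product $S^2\times H^2$ of surfaces of curvature $+3$ and $-3$. Necks correspond to cusps of a hyperbolic $2$-orbifold, and blow-ups correspond to its cone points. One and the same sequence of metrics is minimizing for $\Vol_{|r|}$, ${\mathcal I}_r$ and ${\mathcal I}_s$, and the gap ${\mathcal I}_r-\frac14{\mathcal I}_s$ observed in \cite{il} is $36$ times the volume of the $S^2\times H^2$ part.

Without the upper bound on $r$, the $2$-spheres may be shrunk.

\begin{main}\label{B}
Let $M$ be as in Theorem \ref{A}, but with $k\geq 0$ arbitrary. Then
$$\Vol_r(M)=\frac{2\pi^2}{9}\sum_{j=1}^mc_1^2(X_j).$$
\end{main}

On these manifolds, the condition $r\geq-3g$ thus forces no more volume than does its trace $s\geq-12$.

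The same geometry also accounts exactly for the failure of the Hitchin-Thorpe inequality $2\chi\geq3|\tau|$, where $\chi$ is the Euler characteristic and $\tau$ is the signature. Here any number of summands is allowed.

\begin{main}\label{C}
Let $M$ be either
\begin{enumerate}
\item[(i)] $p\cp_2\#q\cpb$, where $q\geq5p+4$; or
\item[(ii)] $[\#_{j=1}^mX_j]\#k\cpb\#\ell\sxs$, where $m\geq1$, $k\neq1$, and the $X_j$ are relatively minimal elliptic surfaces with $\chi>0$.
\end{enumerate}
Then
$$\Vol_{|r|}(M)=\frac{2\pi^2}{9}\,(3|\tau|-2\chi)(M).$$
\end{main}

\begin{xpl}
Let $X$ be the double plane branched over a smooth octic, which is the running example of \cite{il}. It has $c_1^2=2$ and $b_+=7$, so
$$\Vol_r(X\#X)=\frac{8\pi^2}{9},\qquad\Vol_{|r|}(X\#X)=\frac{16\pi^2}{9}.$$
Half of the latter volume lies in the two copies of $X$, and half lies in the neck. Both invariants vanish for the homeomorphic manifold $14\cp_2\#74\cpb$.
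\end{xpl}

The upper bounds behind Theorems \ref{A} and \ref{B} make no use of gauge theory, and apply to general Einstein summands:

\begin{main}\label{D}
Let $X_1,\ldots,X_m$, $m\geq1$, be compact oriented $4$-manifolds, and suppose that $X_j$ carries Einstein metrics with $r=-3g$, volume $\leq V_j$, and arbitrarily large diameter. Then $M=[\#_{j=1}^mX_j]\#k\cpb\#\ell\sxs$ satisfies $\Vol_r(M)\leq\sum V_j$. If $k\neq1$, it also satisfies
$$\Vol_{|r|}(M)\leq\frac{2\pi^2}{9}\big[k+4(\ell+m-1)\big]+\sum_{j=1}^mV_j.$$
\end{main}

Our constructions owe much to earlier ones. We use the collapsing methods of Cheeger and Gromov \cite{cg}, and LeBrun's collapse of elliptic surfaces with bounded Ricci curvature \cite{lky}. Orbifold quotients of $S^2\times H^2$ were desingularized by Rollin and Singer \cite{rs} in order to produce scalar-flat K\"ahler metrics; we must choose quotients whose singularities can all be removed by {\em Ricci-flat} bubbles. Paternain and Petean \cite{pp} showed that collapse along torus actions, with a lower curvature bound, is compatible with connected sums, and Lemma \ref{cheeger} adapts their idea.

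Three things are not settled here. We do not know whether Theorem \ref{A} holds when $k=1$. We do not treat rigid surfaces, such as ball quotients. Finally, the restrictions (\ref{one}--\ref{three}) and $m\leq4$ are inherited from the lower bounds of \cite{il}, and we do not remove them; see \cite{overview} for a recent discussion.

\section{Lower Bounds}

From now on, inequalities such as $|r|\leq3$ or $r\geq-3$ will refer to the eigenvalues of $r$, while $|r|^2$ will still denote the sum of their squares.

\begin{thm}[Ishida-LeBrun \cite{il}]\label{IL}
Let $X_1,\ldots,X_m$, $1\leq m\leq4$, be minimal complex surfaces satisfying (\ref{one}--\ref{three}), and let $M=[\#X_j]\#k\cpb\#\ell\sxs$. Then
$${\mathcal I}_s(M)=32\pi^2\sum c_1^2(X_j),\qquad{\mathcal I}_r(M)=8\pi^2\Big[k+4(\ell+m-1)+\sum c_1^2(X_j)\Big].$$
\end{thm}

In \cite{il}, the $X_j$ are the first $m$ members of a list of four surfaces satisfying (\ref{one}--\ref{three}). When $m\leq3$, such a list can always be completed using $K3$ surfaces and octic double planes.

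If $|r|\leq3$, then $|r|^2\leq36$, and this gives the first inequality of (\ref{basic}). The second holds because ${\mathcal I}_s$ is also the infimum of $\int|\min(s,0)|^2d\mu$; see \cite[\S4]{il}. Moreover, the Gauss-Bonnet and signature formul{\ae} give
$$\int_M|r|^2d\mu=-8\pi^2(2\chi+3\tau)(M)+\int_M\Big(\frac{s^2}{3}+4|W_+|^2\Big)d\mu$$
for either orientation, so that
\begin{equation}\label{ht}
\Vol_{|r|}(M)\geq\frac{2\pi^2}{9}(3|\tau|-2\chi)(M).
\end{equation}
It therefore remains to prove the upper bounds in Theorems \ref{A}--\ref{C}. By rescaling, it suffices to construct metrics which satisfy the required Ricci bounds up to an arbitrarily small error.

\section{Degenerating Einstein Metrics}\label{ports}

Our summands will be joined along the following regions.

\begin{defn}
An {\bf $(L,\delta)$-port} in a Riemannian $4$-manifold is an open set isometric to $B_L\times(\RR/\delta\ZZ)$, where $B_L\subset\RR^3$ is the Euclidean ball of radius $L$. A compact $4$-manifold is {\bf $V$-admissible} if, for all $\eps,L>0$, it has a metric with $|r|\leq3+\eps$ and volume $\leq V+\eps$ which contains an $(L,\delta)$-port with $\delta\leq\eps$. It is {\bf weakly $V$-admissible} if the same holds with $r\geq-3-\eps$ in place of $|r|\leq3+\eps$.
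\end{defn}

A local circle symmetry can be converted into a port without changing the volume.

\begin{lem}\label{open}
Let $(U,g)$ be a Riemannian $4$-manifold which is Seifert fibered by the orbits of a nowhere zero Killing field $\xi$, defined up to sign. Let $\psi:U\to[0,1]$ be a smooth invariant function which vanishes on a non-empty open set. Suppose that
$$|\Rm|,\quad|\nabla\xi|/|\xi|,\quad|\nabla\psi|,\quad|\nabla^2\psi|\quad\leq~C.$$
Then, for all $\eps,L>0$, there is a metric on $U$ which equals $g$ where $\psi=1$, has volume $\leq\Vol(U,g)+\eps$, contains an $(L,\delta)$-port with $\delta\leq\eps$, and has $|\Rm|\leq C'$. The constant $C'$ depends only on $C$.
\end{lem}

\begin{proof}
Locally, write $g=h+u^2\theta^2$, where $h$ is the quotient metric, $u=|\xi|$, and $\theta$ is a connection form with curvature $F$. The components of $\nabla\xi/|\xi|$ are, up to constants, those of
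\begin{equation}\label{first}
\nabla\log u,\qquad uF.
\end{equation}
By O'Neill's formul{\ae}, the three blocks of $\Rm_g$ are non-zero constant multiples of
\begin{equation}\label{second}
\Rm_h,\qquad\nabla^2\log u,\qquad u\nabla F,
\end{equation}
plus terms quadratic in (\ref{first}). Thus all the tensors (\ref{first}--\ref{second}) are bounded in terms of $C$.

For $0<\eta<1$, set $\phi=\eta+(1-\eta)\psi$ and
$$\hat g=\phi^{-2}h+\phi^6u^2\theta^2 .$$
This is globally defined, and has the same volume form as $g$. We estimate (\ref{first}--\ref{second}) for $\hat h=\phi^{-2}h$ and $\hat u=\phi^3u$. The $\hat h$-norm of a covariant $j$-tensor is $\phi^j$ times its $h$-norm, and the connections of $\hat h$ and $h$ differ by $O(|\nabla\log\phi|)$. Since $\phi|\nabla\log\phi|$ and $\phi^2|\nabla^2\log\phi|$ are bounded independently of $\eta$, so are the $\hat h$-norms of $\Rm_{\hat h}$, $\hat\nabla\log\hat u$ and $\hat\nabla^2\log\hat u$. Also
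$$|\hat uF|_{\hat h}=\phi^5|uF|,\qquad|\hat u\hat\nabla F|_{\hat h}\leq\phi^6\big(|u\nabla F|+\mbox{const}\,|\nabla\log\phi||uF|\big).$$
The curvature of $\hat g$ is therefore bounded in terms of $C$ alone.

Now choose a regular orbit in the interior of $\{\psi=0\}$. Near it, $\hat g=\eta^{-2}h+\eta^6u^2\theta^2$. Use $h$-normal coordinates $x$, and write $\theta=d\vartheta+A$ with $A=O(|x|)$. In the coordinates $y=x/\eta$ and $z=\eta^3u(0)\vartheta$, the metric $\hat g$ converges in $C^2$ to $|dy|^2+dz^2$ on $\{|y|\leq2L\}$ as $\eta\to0$, while the period of $z$ tends to zero. For small $\eta$, a cut-off function of $y$ thus makes the metric flat on $\{|y|<L\}$, with arbitrarily small changes in curvature and volume.
\end{proof}

To find such a symmetry, we will use two known results. The first is the $\eps$-regularity theorem of \cite{ct}.

\begin{thm}[Cheeger-Tian]\label{CT}
There are constants $\eps_0,c>0$ such that, in any compact Einstein $4$-manifold with $r=-3g$, the inequality $\int_{B(x,1)}|\Rm|^2d\mu\leq\eps_0$ implies $|\Rm|\leq c$ on $B(x,1/2)$.
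\end{thm}

The second is the local structure theorem for collapse with bounded curvature \cite{fukaya}, \cite[\S\S2--4]{cfg}. We only need it over a small ball in the smooth stratum of the limit space, which is open and dense.

\begin{thm}[Fukaya, Cheeger-Fukaya-Gromov]\label{CFG}
Let $(M_i,g_i)$ be compact $4$-manifolds of diameter $>4$. Suppose that $\Vol\,B(x_i,2)\to0$, and that the curvature and each of its covariant derivatives are bounded on these balls, uniformly in $i$. After passing to a subsequence, there are a constant $C$, a Euclidean ball $D$ of dimension $1$, $2$ or $3$, open sets $U_i\subset B(x_i,1)$, and fiber bundles $f_i:U_i\to D$ with compact infranil fibers $\Gamma_i\backslash N_i$, such that
\begin{enumerate}
\item[(a)] $|\nabla df_i|\leq C$, and $C^{-1}|v|\leq|df_i(v)|\leq C|v|$ for $v$ normal to a fiber; and
\item[(b)] for some trivialization $U_i\cong D\times(\Gamma_i\backslash N_i)$, there is a metric $\tilde g_i$ on $U_i$ whose lift is invariant under the left action of $N_i$, with $|\Rm_{\tilde g_i}|\leq C$ and $\|\tilde g_i-g_i\|_{C^1(g_i)}\to0$.
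\end{enumerate}
\end{thm}

\begin{prop}\label{einstein}
If a compact oriented $4$-manifold $X$ carries Einstein metrics $g_i$ with $r=-3g_i$, volume $\leq V$, and diameter tending to infinity, then $X$ is $V$-admissible.
\end{prop}

\begin{proof}
By Gauss-Bonnet, $\int|\Rm|^2d\mu$ is independent of $i$. By placing many disjoint balls along a minimizing geodesic, we can thus find points $x_i$ and radii $R_i\to\infty$ with $\int_{B(x_i,R_i+1)}|\Rm|^2d\mu\to0$. As $|\Rm|$ has a positive lower bound, $\Vol\,B(x_i,R_i)\to0$. By Theorem \ref{CT}, the curvature is uniformly bounded on $B(x_i,R_i)$, and so, by elliptic regularity, are its derivatives. Hence Theorem \ref{CFG} applies. Until the last paragraph of the proof, ``bounded'' will mean bounded independently of $i$, $\eps$ and $L$.

Fix a smaller ball $D'\subset\subset D$, and let $\beta$ be the pull-back of a fixed cut-off function on $D$ which equals $1$ on $D'$. The metric $(1-\beta)g_i+\beta\tilde g_i$ on $X$ has bounded curvature. Indeed, the curvature tensor is linear in the second derivatives of the metric, so it differs from $(1-\beta)\Rm_{g_i}+\beta\Rm_{\tilde g_i}$ by terms controlled by $\|\beta\|_{C^2}$ and $\|\tilde g_i-g_i\|_{C^1}$.

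The fiber of $f_i$ is orientable, and so is a circle, a $2$-torus, an orientable flat $3$-manifold, or a Nil $3$-manifold. In each case, the center of the Lie algebra of $N_i$ contains a rational line preserved by $\Gamma_i$. (For Nil, take the whole center. For a flat $3$-manifold, the holonomy is cyclic or $\ZZ_2\times\ZZ_2$, and we may take a rotation axis.) This line gives a $\tilde g_i$-Killing field $\xi$ on $U_i$, defined up to sign, whose orbits form a Seifert fibration.

The ratio $|\nabla\xi|/|\xi|$ is bounded. To see this, note that $df_i(\nabla_v\xi)=-(\nabla df_i)(v,\xi)$, which controls the horizontal part of $\nabla_v\xi$ for every $v$. Since $\nabla\xi$ is skew, only the intrinsic derivative of $\xi$ along the fiber remains. This vanishes on a flat fiber. On a Nil fiber its squared norm is a constant times $|\xi|^2$ times the norm of the curvature of the fiber, and the latter is bounded by (a) and the Gauss equation.

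Now apply Lemma \ref{open} on $f_i^{-1}(D')$, taking $\psi$ to be the pull-back of a fixed function which is $0$ near the center of $D'$ and $1$ near its boundary. We obtain a metric $\hat g_i$ on $X$ which agrees with $g_i$ outside $U_i$ and contains an $(L,\delta)$-port, with $\delta$ as small as we like. On $U_i$ it has at most twice the volume of $g_i$, and it satisfies $|r|\leq3\Lambda^2$ for a constant $\Lambda\geq1$ independent of $i$, $\eps$ and $L$.

It remains to enlarge this region by the factor $\Lambda$. On $B(x_i,R_i-2)$, smoothing the distance from $x_i$ as in \cite{chop} gives a function $d_i$ which differs from that distance by at most $1$, and has uniformly bounded gradient and Hessian. Fix a smooth $\kappa:\RR\to[0,1]$ which equals $1$ on $(-\infty,1/3]$ and $0$ on $[2/3,\infty)$. For $R\geq9$ and $i$ large, put
$$w=(\log\Lambda)\,\kappa(d_i/R),$$
extended by zero, and consider $e^{2w}\hat g_i$. On $U_i$ this is $\Lambda^2\hat g_i$, so $|r|\leq3$ there. Elsewhere, since $w\geq0$, the formula for a conformal change gives
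$$|r|\leq3+\mbox{const}\,(|\nabla^2w|+|\nabla w|^2)\leq3+O(1/R).$$
Fix $R$ so that this is at most $3+\eps$. The volume is at most $V+2\Lambda^4\Vol\,B(x_i,R)$, and this is less than $V+\eps$ for large $i$.
\end{proof}

\section{Ruled Orbifolds}\label{ruled}

Pasting a Ricci-flat asymptotically locally Euclidean (ALE) space into a curved orbifold ordinarily produces Ricci errors of the same size as the curvature of the orbifold. We avoid this by first flattening the orbifold near the singular point.

\begin{lem}\label{ale}
Let $g$ be an orbifold metric with $|r|\leq\lambda$ near an isolated singular point modeled on $\RR^4/G$, and let $Y$ be a Ricci-flat ALE manifold asymptotic to $\RR^4/G$. For any $\eps>0$, one can replace an arbitrarily small neighborhood of the point by a truncated copy of $Y$, of volume $<\eps$, so that the resulting metric has $|r|\leq\lambda+\eps$.
\end{lem}

\begin{proof}
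In normal coordinates, $g=g_0+h$, where $g_0$ is Euclidean and $h=O(|x|^2)$. For small $\sigma$, let $\beta(|x|)\in[0,1]$ equal $0$ for $|x|\leq\sigma^2$ and $1$ for $|x|\geq\sigma$, with $|x||\beta'|+|x|^2|\beta''|=O(1/|\log\sigma|)$. On $\{|x|\leq\sigma\}$ we then have
$$r_{g_0+\beta h}=\beta\,r_g+O(1/|\log\sigma|).$$
Fix $\sigma$ so that this has $|r|\leq\lambda+\eps/2$. As $t\to0$, the metrics $t^2g_Y$ converge smoothly to $g_0$ on the fixed annulus $\sigma^2/2\leq|x|\leq\sigma^2$. Interpolating there, for small $t$, finishes the proof.
\end{proof}

Let $\Delta\subset\CC$ be a closed disk. For $\nu=2$ or $4$, consider the quotient of $\Delta\times\cp_1$ by
\begin{equation}\label{action}
(w,\zeta)\mapsto(e^{2\pi i/\nu}w,\,e^{2\pi i/\nu}\zeta).
\end{equation}
It has two singular points, and each of them has a Ricci-flat K\"ahler ALE model.
\begin{itemize}
\item If $\nu=2$, both points are of type $A_1$, and we use the Eguchi-Hanson metric.
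\item If $\nu=4$, the point $\zeta=\infty$ is of type $A_3$, and we use a gravitational instanton \cite{kron}. The point $\zeta=0$ is $\CC^2/\langle i\rangle$. Here we use the quotient $T^*{\mathbb R\mathbb P}^2$ of the Eguchi-Hanson metric on $\{z_1^2+z_2^2+z_3^2=1\}$ by the free holomorphic isometry $z\mapsto-z$; cf.\ \cite{suvaina}.
\end{itemize}
Let $W_\nu$ be the oriented manifold with boundary obtained by pasting in these models.

\begin{lem}\label{local}
$W_2\approx(D^2\times S^2)\#2\cpb$ and $W_4\approx(D^2\times S^2)\#3\cpb$.
\end{lem}

\begin{proof}
The manifold $W_2$ is the minimal resolution. It is ruled over a disk, with one singular fiber, and this fiber has three components. It is therefore a two-point blow-up of a product.

The second assertion is a case of Gompf's observation \cite{gompf} that rationally blowing down a $(-4)$-sphere which meets a $(-1)$-sphere once amounts to an ordinary blow-down. Here is a direct argument. Setting $v=w^2$ and $[x:y:z]=[1:w\zeta:\zeta^2]$ identifies $(\Delta\times\cp_1)/\ZZ_4$ with $S_0/\iota$, where
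$$S_t=\{y^2=vxz+t(x^2+z^2)\},\qquad\iota(v,[x:y:z])=(-v,[x:-y:-z]).$$
Take $t\neq0$ small. Near $[1:0:0]$, passing from $S_0/\iota$ to $S_t/\iota$ replaces the singular point by an affine quadric modulo $\pm1$, that is, by $T^*{\mathbb R\mathbb P}^2$. Near $[0:0:1]$ it deforms the $A_3$ point, and by simultaneous resolution this does not change the diffeotype of the minimal resolution. Thus $W_4$ is diffeomorphic to the minimal resolution of $S_t/\iota$. This surface is ruled over the $v^2$-disk, with two singular fibers. The one at $v^2=4t^2$ has two components. At $v=0$ the conic is smooth and $\iota$ has two fixed points on it, so we get a fiber with three components, as in $W_2$. There are thus three blow-ups in all.
\end{proof}

We will use Gluck's theorem \cite{gluck} that every diffeomorphism of $S^1\times S^2$ is isotopic to an $O(3)$-bundle map over $S^1$. In particular, every such diffeomorphism extends over $S^1\times B^3$.

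Let $n\geq1$, let $k\geq0$ be different from $1$, and write $k=2k_2+3k_4$ with $k_2,k_4\geq0$. Let $\Sigma_{n,k}$ be a sphere with $n$ punctures, $k_2$ cone points of order $2$, and $k_4$ cone points of order $4$. Its orbifold Euler characteristic is
$$2-n-\frac{k_2}{2}-\frac{3k_4}{4}=2-n-\frac k4.$$
Suppose that this is negative, and write $\Sigma_{n,k}=H^2/\Gamma$, with a complete finite-area metric of curvature $-3$. The group $\Gamma$ is the free product of the cone groups and of the infinite cyclic groups of the first $n-1$ cusps. Let it act on $S^2$ by rotations about one axis, with the cone groups acting as in (\ref{action}), and with these $n-1$ cusp groups acting trivially. The last cusp then has holonomy of order dividing $4$. Give $S^2$ curvature $+3$, and set
$$Z_{n,k}=(H^2\times S^2)/\Gamma .$$
This orbifold has Ricci eigenvalues $(-3,-3,3,3)$, and
\begin{equation}\label{volume}
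\Vol(Z_{n,k})=\frac{4\pi}{3}\cdot\frac{2\pi}{3}\Big(n-2+\frac k4\Big)=\frac{2\pi^2}{9}\big[k+4(n-2)\big].
\end{equation}

\begin{lem}\label{top}
Truncate the cusps of $Z_{n,k}$, remove its singularities as above, and fill the last boundary component with $S^1\times B^3$. The result is the interior connected sum of $k\cpb$ with $n-1$ copies of $S^1\times B^3$.
\end{lem}

\begin{proof}
Let $P$ be a sphere with $n$ holes. By Lemma \ref{local} and Gluck's theorem, the manifold before filling is the connected sum of $k\cpb$ with an oriented $S^2$-bundle over $P$. This bundle is trivial, since $\partial P\neq\emptyset$. Filling all the boundary components of $P\times S^2$ gives $\partial(P\times B^3)=(n-1)\sxs$. The cores of the first $n-1$ fillings are homotopic, and hence isotopic, to the circle factors of the $n-1$ summands. Removing them again proves the claim.
\end{proof}

\section{Stretchable Surfaces}\label{surf}

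\begin{prop}\label{adm}
If $X$ is a stretchable surface, or a relatively minimal elliptic surface with $\chi>0$, then $X$ is $V$-admissible for $V=\frac{2\pi^2}{9}c_1^2(X)$.
\end{prop}

\begin{proof}
A K\"ahler-Einstein metric with $r=-3g$ has volume $\frac{2\pi^2}{9}c_1^2$, so Proposition \ref{einstein} applies if $X$ is of general type.

In the elliptic case $c_1^2=0$, and we follow \cite{lky}. By the classification of elliptic surfaces \cite{fm}, $X$ is diffeomorphic to a manifold obtained from the product of a curve and $T^2$ by logarithmic transformations and by fiber sums with the minimal resolution of $(\cp_1\times T^2)/\ZZ_2$. Thus $X$ resolves an orbifold which has only $A_1$ points, and which is fibered by the orbits of locally defined, locally free $T^2$-actions. Choose an invariant orbifold metric which is a flat product over some disk in the base. Shrinking the orbits makes the volume tend to zero while the curvature stays bounded \cite{cg}. Apply Lemma \ref{open} over the chosen disk, with $\xi$ a parallel field with closed orbits and $\psi$ a fixed function on the disk. The curvature remains uniformly bounded, so after a fixed rescaling we have $|r|\leq3$. Lemma \ref{ale} now shows that $X$ is $0$-admissible.
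\end{proof}

That K\"ahler-Einstein metrics develop cusps along normal-crossing degenerations is well known in many cases; see, for example, Tian \cite{tian}. We only need the diameter to be unbounded, and this has a short proof.

\begin{prop}\label{diam}
Let $A$ and $B$ be line bundles on a complex $3$-manifold $Y$, and let $a$, $b$, $f$ be sections of $A$, $B$, $A\otimes B$ whose zero sets are smooth and have normal crossings. Suppose that the surfaces $X_t=\{ab=tf\}$ lie in a fixed compact set for small $t$, and are smooth and connected, with ample canonical bundle, for small $t\neq0$. Suppose also that some section $\Omega$ of $K_Y\otimes A\otimes B$ is non-zero at a point $o$ where $a=b=0$ and $f\neq0$. Then $X_t$ is stretchable.
\end{prop}

\begin{proof}
The $X_t$, for small $t\neq0$, are mutually diffeomorphic, and carry K\"ahler-Einstein metrics $g_t$ with $r=-3g_t$ \cite{aubin,yau}. Let $\alpha_t$ be the holomorphic $2$-form on $X_t$ given by the residue of $\Omega/(ab-tf)$. Its $L^2$ norm does not depend on the metric. Writing $T=ab/f$, we have $dT\wedge\alpha_t=\Omega/f$ along $X_t$, so Fubini's theorem gives
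$$\int_{|t|<\delta}\|\alpha_t\|_{L^2}^2\,|dt|^2=\mbox{const}\int_{|ab|<\delta|f|}|\Omega/f|^2=O(\delta^2|\log\delta|).$$
For the last estimate, cover $X_0$ by finitely many charts in which those of $a,b,f$ that vanish are coordinates, and use the fact that $\{|xy|<\rho\}$ has volume $O(\rho^2|\log\rho|)$ in a bidisk. It follows that there is a sequence $t\to0$ along which $\|\alpha_t\|_{L^2}^2=O(|\log|t||)$.

Suppose that the diameters of the $g_t$ were bounded. Their Ricci curvature and volume are fixed, so their Sobolev constants would be bounded as well. The Bochner formula and Moser iteration would then give
\begin{equation}\label{sup}
\sup|\alpha_t|^2_{g_t}=O(|\log|t||)
\end{equation}
along our sequence.

After rescaling $f$, we can choose coordinates $(x,y,z)$ on a unit polydisk centered at $o$ in which $T=xy$, and in which the coefficient of $\Omega/f$ is bounded away from zero. Map the unit bidisk, with coordinates $(\zeta,z)$, into $X_t$ by
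$$x=|t|^{1/2}\exp\big({\textstyle\frac12}\zeta\log|t|\big),\qquad y=t/x .$$
The pull-back of $\alpha_t$ is $(\log|t|)\,d\zeta\wedge dz$ times a function bounded away from zero. By the Schwarz lemma for volume forms \cite{kobayashi}, the pull-back of the volume form of $g_t$ is bounded above at the origin by a universal constant. Hence $\sup|\alpha_t|_{g_t}^2\geq c\,|\log|t||^2$ for some $c>0$, contradicting (\ref{sup}).
\end{proof}

\begin{xpl}
Consider complete intersections of general type, of multidegree $(d_1,\ldots,d_e)$, where all $d_i\geq2$. Let $Y$ be cut out by general equations of degrees $d_1,\ldots,d_{e-1}$, take $A={\mathcal O}(1)$ and $B={\mathcal O}(d_e-1)$, and choose $a,b,f$ generically. Then $K_Y\otimes A\otimes B$ is very ample, and the proposition applies.

For double planes branched in degree $2d\geq8$, let $Y$ be the total space of ${\mathcal O}(d)\to\cp_2$, with tautological section $w$. Take $a=w-h$ and $b=w+h$, where $h$ and $f$ are general forms of degrees $d$ and $2d$. Then $X_t=\{w^2=h^2+tf\}$, and $K_Y\otimes A\otimes B$ is the pull-back of ${\mathcal O}(d-3)$.

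In both cases the diffeotype depends only on the degrees, so all these surfaces are stretchable.
\end{xpl}

\section{Connected Sums}\label{sums}

We next connect a cusp of $S^2\times H^2$ to a port.

\begin{lem}\label{tube}
For any $\rho,\eps>0$, there is a metric
$$dt^2+a(t)^2g_{S^2}+b(t)^2dz^2$$
on $\RR\times S^2\times\RR$, where $g_{S^2}$ has curvature $1$, such that $-3-\eps\leq r\leq\rho^{-2}$, and
\begin{itemize}
\item $a=\rho$ and $b=e^{-\sqrt3\,t}$ for $t\leq0$;
\item $a'=1$ and $b'=0$ for all large $t$.
\end{itemize}
\end{lem}

\begin{proof}
First keep $a=\rho$, and let $\gamma=b'/b$ increase from $-\sqrt3$ to $0$, with $\gamma'\leq\eps$. The Ricci eigenvalues are $\rho^{-2}$ and $-\gamma'-\gamma^2$. Then keep $b$ constant, and let $a'$ increase from $0$ to $1$, with $a''\leq\eps\rho/2$. The eigenvalues are now $0$, $-2a''/a$, and $(1-a'^2)/a^2-a''/a$, all of which lie in $[-\eps,\rho^{-2}]$.
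\end{proof}

For large $t$, this metric is the product of a line with the exterior of a ball in $\RR^3$. We truncate it so that it ends in $(B_L-B_{L-1})\times\RR$, for some $L=L(\rho,\eps)$, and call the part with $t\geq0$ the {\em tube}. Dividing by $z\mapsto z+\delta$, we obtain a piece of volume $O(\delta)$. One end of it matches a cusp with trivial holonomy, cut off along the horocycle of length $\delta$. The other end matches a port from which $B_{L-1}\times S^1$ has been removed. Any port of radius $L$ with a sufficiently short circle can be matched in this way, by choosing $\delta$ appropriately.

The tube is $SO(3)$-invariant, so it also fits a cusp whose holonomy is a rotation $\omega$. To close up such a cusp, fix an $SO(3)$-invariant metric on $S^3$ which is flat near both poles. Rescale it so that $|r|\leq3$ and the two flat balls have radius much larger than $L$. Form the mapping torus of $\omega$ over a circle of the appropriate length, remove the $B_{L-1}$-bundle around the north pole, and attach the tube. We call this {\em capping} the cusp. Topologically, it fills the cusp with $S^1\times B^3$, and it adds volume $O(\delta)$.

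\begin{prop}\label{glue}
Let $X_j$, $j=1,\ldots,m$, be oriented and $V_j$-admissible, and let $k\neq1$. Then
$$\Vol_{|r|}\big([\#_{j=1}^mX_j]\#k\cpb\#\ell\sxs\big)\leq\frac{2\pi^2}{9}\big[k+4(\ell+m-1)\big]+\sum_{j=1}^m V_j .$$
\end{prop}

\begin{proof}
There is nothing to prove if $m=1$ and $k=\ell=0$. Otherwise, set $n=m+\ell+1$, and note that $2-n-k/4<0$. Given $\eps$, fix the tube and the cap for $\rho=1/\sqrt3$. This determines $L$. Next choose a metric on each $X_j$ with $|r|\leq3+\eps$, volume $\leq V_j+\eps$, and an $(L,\delta_j)$-port.

Join the first $m$ cusps of $Z_{n,k}$ to these ports by tubes, respecting orientations, and cap the other $\ell+1$ cusps. If the $\delta_j$, and the horocycles along which we cap, are short enough, then the tubes and caps have total volume $<\eps$. Finally, remove the singular points by Lemma \ref{ale}. The resulting smooth metric has $|r|\leq3+\eps$, and its volume is at most $\Vol(Z_{n,k})+\sum V_j+(m+2)\eps$.

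By Lemma \ref{top}, the underlying manifold is obtained from $k\cpb\#(m+\ell)[S^1\times B^3]$ by attaching $X_j-(S^1\times B^3)$ to the $j^{th}$ boundary component, for $j\leq m$, and $S^1\times B^3$ to the other $\ell$. Since the attaching maps extend over $S^1\times B^3$, this is $[\#X_j]\#k\cpb\#\ell\sxs$. The claim now follows from (\ref{volume}) by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{adm} and \ref{glue} give the upper bound. Theorem \ref{IL} and (\ref{basic}) give the same number as a lower bound.
\end{proof}

The metrics just constructed are minimizing for ${\mathcal I}_r$, since $|r|^2\leq4(3+\eps)^2$. They are also minimizing for ${\mathcal I}_s$, since $s$ equals $-12$ on the K\"ahler-Einstein part, vanishes on the $S^2\times H^2$ part, and is bounded on the remainder, whose volume tends to zero.

\begin{proof}[Proof of Theorem \ref{C}]
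The lower bound is (\ref{ht}). In case (ii) we have $3|\tau|-2\chi=k+4(\ell+m-1)$, so Propositions \ref{adm} and \ref{glue} give the upper bound.

In case (i), put $k=q-5p\geq4$, so that $3|\tau|-2\chi=k-4$. We need one more building block. Divide the product $[-1,1]\times(\RR/\delta\ZZ)\times S^2$, where $S^2$ has curvature $3$, by the involution which negates the first two coordinates and rotates $S^2$ through the angle $\pi$. Remove the four $A_1$ points by Lemma \ref{ale}, and attach the part of the tube on which $b$ is constant. The result $Q$ has $|r|\leq3+\eps$ and volume $O(\delta)$, and it can replace the core of a port. As in Lemma \ref{top}, $Q\approx(D^2\times S^2)\#4\cpb$. Inserting $Q$ in a port therefore performs surgery on its core circle, together with four blow-ups.

If $k\geq5$, cap the only cusp of $Z_{1,k}$ and remove the singularities. By Lemma \ref{top} and (\ref{volume}), this gives a metric on $k\cpb$ with $|r|\leq3+\eps$ and volume at most $\frac{2\pi^2}{9}(k-4)+\eps$. If $k=4$, we get such a metric by taking the product of a short circle with the $3$-sphere used for capping, and inserting $Q$ at the north pole.

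In either case, we may assume that the flat ball at the south pole of this $3$-sphere contains $p$ balls of radius $L$, all of whose translates under the holonomy group are disjoint. As that group has order at most $4$, these balls determine $p$ disjoint ports with arbitrarily short circles. Insert a copy of $Q$ in each. Surgery on a circle in a simply connected non-spin $4$-manifold amounts to a connected sum with $\cp_2\#\cpb$, so the result is $p\cp_2\#(k+5p)\cpb=M$. The added volume is arbitrarily small, and the theorem follows.
\end{proof}

\section{Ricci Curvature Bounded Below}

\begin{prop}\label{weak}
If $X_j$, $j=1,\ldots,m$, are oriented and weakly $V_j$-admissible, then
$$\Vol_r\big([\#_{j=1}^mX_j]\#\ell\sxs\big)\leq\sum_{j=1}^m V_j.$$
\end{prop}

\begin{proof}
Repeat the proof of Proposition \ref{glue} with $k=0$, but give the $2$-sphere radius $\rho$. By Lemma \ref{tube}, we still have $r\geq-3-\eps$. The volume (\ref{volume}) is multiplied by $3\rho^2$, and $\rho$ may be taken arbitrarily small.
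\end{proof}

Blow-ups can now be treated as additional summands.

\begin{lem}\label{cheeger}
$\cpb$ is weakly $0$-admissible.
\end{lem}

\begin{proof}
Let $S^1$ act linearly on $\cpb$, fixing a line, and remove a circle in that line. The complement $N$ has an end $S^2\times S^1\times\RR^+$, on which the action rotates $S^2$. Choose an invariant metric on $N$ whose end is the product of a round sphere with a hyperbolic cusp. Its volume is finite, and after rescaling its sectional curvature is $\geq-1$.

Let $g_\lambda$ be its Cheeger deformation \cite{cheeger}, that is, the quotient metric on $(N\times S^1)/S^1$, where the circle factor has radius $\lambda$. By O'Neill's formula, $g_\lambda$ still has sectional curvature $\geq-1$. Its volume form is the original one times $\lambda(\lambda^2+|\xi|^2)^{-1/2}$, where $\xi$ generates the action. By dominated convergence, we can thus fix $\lambda$ so that $\Vol(N,g_\lambda)<\eps/2$. The end of $g_\lambda$ is the product of the same cusp with a metric $h_\lambda$ on $S^2$ of non-negative curvature.

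There is a metric on $B^3$ with $r\geq-3$ which contains a Euclidean ball of radius $L$, and which equals $dt^2+h_\lambda$ near the boundary. Indeed, $h_\lambda$ can be joined to any large round metric through metrics of non-negative curvature, by first letting $\lambda\to\infty$ and then rescaling. Traverse this path slowly in $t$. Then close up with a large multiple of a fixed rotationally symmetric metric on $B^3$ which is cylindrical near the boundary and flat near the center.

Now cut off the cusp along a horocycle of length $\delta$, and bend it into a flat cylinder as in Lemma \ref{tube}. Attach the product of the resulting circle with the above $3$-ball. This gives a metric on $\cpb$ with $r\geq-3-\eps$ and volume $\leq\eps/2+O(\delta)$, which contains a port of radius $L$ whose circle has length $O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{D}]
Apply Proposition \ref{weak} to the $X_j$ together with $k$ copies of $\cpb$, as Lemma \ref{cheeger} permits. With Proposition \ref{adm}, this gives the upper bound in Theorem \ref{B}; the lower bound follows from Theorem \ref{IL} and (\ref{basic}). With Proposition \ref{einstein}, it gives the first assertion of Theorem \ref{D}. The second assertion follows from Propositions \ref{einstein} and \ref{glue}.
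\end{proof}

\end{document}
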